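\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bo}{\bar\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Quenched invariance principle for balanced random walk\\
in degenerate time-dependent random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an elliptic, ergodic, balanced space-time environment with bounded jumps, we show that the quenched central limit theorem holds as soon as the inverse determinant of the covariance of one step is integrable. In dimension $d\ge2$ no weaker integrability of this quantity is enough. Our general criterion can be checked at a stopping time and allows unbounded jumps. If the jumps are bounded and the sites evolve independently, the theorem holds, with a deterministic and possibly vanishing covariance, without any assumption of ellipticity, moments or mixing in time. The main tool is an occupation estimate obtained by optimal transport.
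\end{abstract}

\section{Introduction}
The quenched central limit theorem (QCLT) for balanced random walks goes back to Lawler \cite{L}, who treated static uniformly elliptic environments. Guo and Zeitouni \cite{GZ} replaced uniform ellipticity by a moment condition, and Berger and Deuschel \cite{BD} removed ellipticity in the static i.i.d.\ nearest-neighbor case. For time-dependent environments, Deuschel, Guo and Ram\'\i rez \cite{DGR} proved the QCLT under ellipticity, bounded jumps and a moment condition that involves a return probability.

We improve the theorem of \cite{DGR} in two directions. In the ergodic case we remove the return probability and the bound on the jumps, and reach an optimal moment condition. In the case of independent sites we remove both the ellipticity and the moment condition. Time is discrete throughout.

\subsection{Ergodic environments}
Fix a set $U\subset\Z^d$, not necessarily finite. Let $\mathcal P$ be the set of probability vectors $q$ on $U$ with $\sum_e|e|^2q(e)<\infty$ and $\sum_e e\,q(e)=0$. Zero entries are allowed. A \emph{balanced environment} is an element $\omega=\{\omega_n(x,\cdot)\}$ of $\Omega:=\mathcal P^{\Z\times\Z^d}$. Its law $\P$, with expectation $\E$, is always invariant under the shifts
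\[
(\theta_{n,x}\omega)_m(y,\cdot):=\omega_{n+m}(x+y,\cdot).
\]
(In \cite{DGR} only times $n\ge0$ appear. A stationary law extends uniquely to negative times, and the extension preserves the ergodicity assumption used below.) We call $\P$ \emph{elliptic} if $U$ spans $\R^d$ and a.s.\ $\omega_0(0,e)>0$ for all $e\in U$.

For $z\in\Z\times\Z^d$, let $P_{z,\omega}$ be the law of the Markov chain $(Z_n)_{n\ge0}$ that starts at $z$ and moves from $(m,x)$ to $(m+1,x+e)$ with probability $\omega_m(x,e)$. Its space coordinate is the walk $X_n$. We write $P_\omega$ and $E_\omega$ when $z=(0,0)$, and $\bP:=\P\otimes P_\omega$, with expectation $\bE$, for the joint law of environment and walk. The \emph{environmental process} $\bo_n:=\theta_{Z_n}\omega$ is a Markov chain on $\Omega$. By an \emph{invariant measure} we always mean an invariant probability measure of this chain which is absolutely continuous with respect to $\P$.

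We say that the \emph{QCLT holds with covariance $A$} if $A$ is deterministic and, for $\P$-a.e.\ $\omega$, the law of $X_{[n\cdot]}/\sqrt n$ under $P_\omega$ converges in the Skorokhod space to that of a Brownian motion with covariance matrix $A$. In contrast with \cite{DGR}, non-degeneracy of $A$ is not part of the definition and will be stated separately.

Set
\[
a_n(\omega):=E_\omega[X_nX_n^T],\qquad a:=a_1=\sum_e\omega_0(0,e)\,ee^T,\qquad b:=\tr a.
\]
We measure the spread of a centered law $q$ on $\Z^d$ by
\[
v(q):=\frac1{|\{y\in\R^d:\|y\|_q\le1\}|},\qquad \|y\|_q:=\sum_xq(x)|x\cdot y|,
\]
where the denominator is a Lebesgue measure. Thus $v(q)>0$ exactly when the support of $q$ spans $\R^d$.

A \emph{stopping rule} is a measurable function $\tau=\tau(\omega,X_\cdot)\ge1$ which is a stopping time of the walk for each $\omega$, and such that for $\P$-a.e.\ $\omega$
\begin{equation}\label{rule}
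P_\omega(\tau<\infty)=1,\qquad
s_\tau(\omega):=E_\omega\sum_{n<\tau}b(\bo_n)<\infty,\qquad
v_\tau(\omega):=v(q_\omega)>0 .
\end{equation}
Here $q_\omega$ is the law of $X_\tau$ under $P_\omega$. Since $X$ is a martingale, $q_\omega$ is centered and has second moment $s_\tau(\omega)$. We consider two conditions, each required for \emph{some} stopping rule:
\begin{align}
&\E\big[s_\tau^{d+1}/v_\tau\big]<\infty,\tag{M}\label{M}\\
&\E\big[(s_\tau+E_\omega\tau)^{d+1}/v_\tau\big]<\infty.\tag{M+}\label{M+}
\end{align}
Finally, we call $\P$ \emph{regular} if it has a unique invariant measure $\nu$, the matrix $A=\int a\,d\nu$ is finite and non-degenerate, and the QCLT holds with covariance $A$. This is the conclusion of \cite[Theorem 1.1]{DGR}.

\begin{theorem}\label{ergodic}
Let $\P$ be elliptic, and ergodic under the family $\{\theta_{1,e}:e\in U\}$.
\begin{enumerate}[(i)]
\item If \eqref{M+} holds, then $\P$ is regular.
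\item If \eqref{M} holds, then so does the QCLT. Either $\P$ is regular, or there is no invariant measure and $A=0$.
\item If $U$ is finite, then $\P$ is regular if and only if, with positive $\P$-probability,
\begin{equation}\label{iff}
\limsup_{T\to\infty}\frac1T\sum_{n<T}E_\omega[\det a(\bo_n)]>0 .
\end{equation}
\end{enumerate}
\end{theorem}

To make the conditions explicit, suppose that $q$ is supported in a finite set $F\subset\Z^d$. Then, with constants depending only on $F$,
\begin{equation}\label{compare}
\big|\conv\{q(x)x:x\in F\}\big|\le C\det\Big(\sum_xq(x)xx^T\Big)\le C'v(q).
\end{equation}
Indeed, let $m$ be the maximum of $q(x_1)\cdots q(x_d)$ over linearly independent $x_1,\dots,x_d\in F$. By the Cauchy--Binet formula the determinant is comparable to $m$. The convex hull is covered by the simplices with vertices $0,q(x_1)x_1,\dots,q(x_d)x_d$, so its volume is at most $Cm$. For a maximizing tuple, $\{\|y\|_q\le1\}\subset\bigcap_i\{q(x_i)|x_i\cdot y|\le1\}$, whence $v(q)\ge2^{-d}m$.

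Constant stopping rules therefore give the following.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{ergodic}, let $U$ be finite. If
\begin{equation}\label{det}
\inf_{n\ge1}\E\big[1/\det a_n\big]<\infty,
\end{equation}
then $\P$ is regular. If $\E[(\tr a)^{d+1}/\det a]<\infty$, which is always true when $d=1$, then the QCLT holds.
\end{corollary}

The integrability of $1/\det a$ cannot be relaxed, even if one accepts limits that are degenerate, random or non-Gaussian.

\begin{theorem}\label{sharp}
Let $d\ge2$, and let $\phi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\phi(t)/t\to0$ as $t\to\infty$. For $U=\{\pm e_1,\dots,\pm e_d\}$ there is a law $\P$, elliptic and ergodic as in Theorem~\ref{ergodic}, such that $\E[\phi(1/\det a)]<\infty$ and, for $\P$-a.e.\ $\omega$, the sequence $X_n/\sqrt n$ does not converge in law under $P_\omega$.
\end{theorem}

\begin{rmk}
With $p_n(x):=P_\omega(X_n=x)$, the hypothesis of \cite[Theorem 1.1]{DGR} is that $U$ is finite and
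\[
\inf_{n\ge1}\E\bigg[\frac1{p_n(0)\,|\conv\{p_n(x)x:x\in\Z^d\}|}\bigg]<\infty .
\]
By \eqref{compare} it implies \eqref{det}. Because of the factor $p_n(0)$, it gives no one-site criterion for a walk that never stays put.

Condition \eqref{M+} is in turn strictly weaker than \eqref{det}. Take $d\ge2$, $U=\{\pm e_i\}$ and a static i.i.d.\ elliptic environment with $\P(\omega_0(0,e_1)\le t)\ge1/\log(1/t)$ for small $t$. Then $\det a_n\le C_nt$ with probability at least $(\log(1/t))^{-C_n}$, so \eqref{det} fails. On the other hand \eqref{M+} holds, by Lemma~\ref{verify} below.
\end{rmk}

\begin{rmk}
For static nearest-neighbor walks, Guo and Zeitouni \cite{GZ} assume $\E[(\det a)^{-p/d}]<\infty$ for some $p>d$, and observe that $p<1$ is not enough. Corollary~\ref{cor} and Theorem~\ref{sharp} show that the threshold is exactly $p=d$. For static equations in the continuum, Armstrong and Smart \cite{AS} proved homogenization under a $d$-th moment of the ellipticity, and showed with a nonlinear example that this exponent is sharp. An elliptic ergodic walk without a QCLT already appears in \cite{BD}. See also \cite{DG} for a local limit theorem under uniform ellipticity, and \cite{CCKW} for stable-like jumps in independent environments.
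\end{rmk}

\subsection{Environments with independent sites}
Call $(\omega_n(x,\cdot))_{n\in\Z}$ the \emph{line} at $x$. We say that $\P$ has \emph{independent sites} if the lines are independent. They are then copies of one stationary process, about which we assume nothing. Let $t_1:=\inf\{n:X_n\neq X_0\}$.

\begin{theorem}\label{indep}
Let $U$ be finite and let $\P$ have independent sites.
\begin{enumerate}[(i)]
\item The QCLT holds.
\item If $\E a$ is non-degenerate, then either $\P$ is regular or $A=0$.
\item If $\E a$ is non-degenerate and $\bE[t_1^p]<\infty$ for some $p>d+1$, then $\P$ is regular.
\end{enumerate}
\end{theorem}

The moment condition in (iii) is trivially satisfied by a walk that never stays put. For instance, let each site carry an independent copy of a stationary process with values in $\{1,\dots,d\}$, each value having positive probability. Let the walk step by $\pm e_i$, with probability $1/2$ each, when its current site shows $i$. Then the QCLT holds with a non-degenerate covariance, however slowly the process mixes.

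\begin{rmk}
The theorem of Berger and Deuschel \cite{BD} is the static case of (iii) with $U=\{\pm e_i\}$. Their proof that the covariance is deterministic uses percolation arguments for strongly connected sets, and there are no such sets in space-time. We show instead that the environment in a half-space can force the origin to lie in a given absorbing set. Some condition on $t_1$ is needed in (iii), as Bouchaud's trap model shows (see \cite{GZ}). We do not claim that the exponent $d+1$ there is optimal.
\end{rmk}

\subsection{Organization of the article}
Section~\ref{tools} presents a variant of Kozlov's theorem and the occupation estimate. From these we deduce Theorem~\ref{ergodic} in Section~\ref{sec-ergodic}. The occupation estimate is proved in Section~\ref{sec-occ}, and Theorem~\ref{indep} in Section~\ref{sec-indep}. Section~\ref{sec-example} contains the example of Theorem~\ref{sharp}.

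\section{Two preliminary tools}\label{tools}
Since $\bo_n$ is one of countably many shifts of $\omega$, a $\P$-null set is $\bP$-a.s.\ never visited by the environmental process. We use this without further comment.

\subsection{Kozlov's theorem without ellipticity}
Let $Rg(\omega):=E_\omega g(\bo_1)$. On $L^\infty(\P)$, this operator is the adjoint of a positive contraction of $L^1(\P)$. We rely on four classical results.
\begin{enumerate}[(E1)]
\item (Multiparameter ergodic theorem, \cite[Theorem 6.2.8]{Kre}.) Let $Q_L$ be the set of lattice points in $[-L^2,L^2]\times[-L,L]^d$. If $\P$ is ergodic under the group of all shifts and $f\in L^1(\P)$, then the average of $f(\theta_z\omega)$ over $z\in Q_L$ tends to $\E f$ a.s.
\item (Ergodic theorem for Markov chains.) Let $\nu$ be invariant, let $g$ be bounded, and let $\mathcal I$ be the $\sigma$-field of sets $B$ with $R1_B=1_B$ $\nu$-a.s. For $\nu$-a.e.\ $\omega$, we have $T^{-1}\sum_{n<T}g(\bo_n)\to E_\nu[g|\mathcal I](\omega)$ $P_\omega$-a.s.
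\item (Neveu \cite{N}; see also \cite[Section 3.4]{Kre}.) If there is no invariant measure, then there are a bounded function $h$, positive $\P$-a.s., and integers $n_1<n_2<\cdots$ such that $\sum_iR^{n_i}h\in L^\infty(\P)$.
\item (Martingale invariance principle, \cite{H}.) Fix $\omega$. Suppose that $P_\omega$-a.s.\ $T^{-1}\sum_{n<T}a(\bo_n)$ tends to a constant matrix $A$, and
\[
\lim_{M\to\infty}\limsup_{T\to\infty}\frac1T\sum_{n<T}\sum_{|e|>M}|e|^2\omega_n(X_n,e)=0.
\]
Then $X_{[n\cdot]}/\sqrt n$ converges under $P_\omega$ to a Brownian motion with covariance $A$.
\end{enumerate}
The function $h$ of (E3) satisfies
\begin{equation}\label{wander}
\Big\|\frac1T\sum_{n<T}R^nh\Big\|_{L^\infty(\P)}\longrightarrow0 .
\end{equation}
Indeed, the Ces\`aro averages of $h$ and of $R^{n_i}h$ differ by $O(n_i/T)$. So for every $k$, the upper limit in \eqref{wander} is at most $k^{-1}\|\sum_iR^{n_i}h\|_\infty$.

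A measurable set $S\subset\Omega$ is \emph{absorbing} if $\omega\in S$ and $\omega_0(0,e)>0$ imply $\theta_{1,e}\omega\in S$. The next statement adapts Kozlov's theorem \cite{Ko}; compare \cite[Theorem 2.1]{DGR}.

\begin{theorem}\label{kozlov}
Let $\nu$ be an invariant measure. Suppose that every absorbing set $S$ with $\nu(S)>0$ is visited $\bP$-a.s.\ by the environmental process. Then $\nu$ is the only invariant measure, and for every measurable $g$ that is non-negative or $\nu$-integrable,
\begin{equation}\label{lln}
\frac1T\sum_{n<T}g(\bo_n)\longrightarrow\int g\,d\nu\qquad\bP\text{-a.s.}
\end{equation}
If moreover $\int b\,d\nu<\infty$, the QCLT holds with covariance $\int a\,d\nu$.
\end{theorem}
\begin{proof}
Let $g$ be real-valued and $\nu$-integrable; (E2) remains valid for such $g$ by Birkhoff's theorem. Let $S$ be the set of $\omega$ for which $P_\omega$-a.s.\ the upper limit of the averages is at most $\int g\,d\nu$. This set is absorbing, and $\nu(S)>0$ by (E2). Hence $S$ is visited a.s., and the Markov property gives the upper bound in \eqref{lln}. The lower bound follows by considering $-g$, and the case $g\ge0$, $\int g\,d\nu=\infty$ by truncation.

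If $\nu'$ is another invariant measure and $g$ is bounded, integrating \eqref{lln} against $\nu'\otimes P_\omega$ gives $\int g\,d\nu'=\int g\,d\nu$. The last assertion follows from \eqref{lln} and (E4).
\end{proof}

\subsection{An occupation estimate along stopping times}
Fix a stopping rule $\tau$, and an environment $\omega$ all of whose shifts satisfy \eqref{rule}. For a space-time point $w$, write $s(w):=s_\tau(\theta_w\omega)$ and $v(w):=v_\tau(\theta_w\omega)$. Iterating the rule gives the times
\[
\sigma_0:=0,\qquad\sigma_{k+1}:=\sigma_k+\tau\big(\bo_{\sigma_k},X_{\sigma_k+\cdot}-X_{\sigma_k}\big).
\]
Given a finite set $D\subset\Z\times\Z^d$ and $z\in D$, let $\kappa:=\min\{k:Z_{\sigma_k}\notin D\}$ and
\[
\rho(w):=P_{z,\omega}(Z_{\sigma_k}=w\text{ for some }k<\kappa),\qquad
\Gamma:=\sum_D\rho s,\qquad
\|f\|_D:=\Big(\sum_D\frac{f^{d+1}}v\Big)^{\frac1{d+1}}.
\]

\begin{theorem}\label{occ}
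With constants that depend only on $d$,
\begin{equation}\label{key}
\sum_D\rho^{1+1/d}v^{1/d}\le C\sqrt\Gamma,
\end{equation}
and for every $f:D\to[0,\infty)$,
\begin{equation}\label{krylov}
\sum_D\rho f\le C\,\Gamma^{\frac d{2d+2}}\|f\|_D\le C'\|s\|_D^{\frac d{d+2}}\|f\|_D .
\end{equation}
\end{theorem}

\begin{rmk}
Inequality \eqref{krylov} takes the place of the parabolic maximum principles of Krylov \cite{Kry}, Kuo and Trudinger \cite{KT} and \cite[Theorem 2.2]{DGR}. It needs no holding probability and no bound on the length or duration of a step. A maximum principle for a walk observed at stopping times was used in the static case in \cite{BD}. A moment condition at a random time appears, for one-dimensional dynamic conductances, in \cite{BP}.
\end{rmk}

\section{Proof of the QCLT in ergodic environments (Theorem~\ref{ergodic})}\label{sec-ergodic}
The first results of this section do not use ellipticity, and will be needed again in Section~\ref{sec-indep}. For these we assume that $\P$ is ergodic under the group of all shifts, and we fix a stopping rule $\tau$ such that
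\begin{equation}\label{standing}
\text{either $\tau$ satisfies \eqref{M},\quad or $U$ is finite and $\tau\equiv1$.}
\end{equation}
For measurable $g:\Omega\to[0,\infty)$ put
\[
\hat g(\omega):=E_\omega\sum_{n<\tau}g(\bo_n),\qquad
\eta(g):=\E\big[\hat g^{d+1}/v_\tau\big]^{1/(d+1)}.
\]
Thus \eqref{M} says that $\eta(b)<\infty$, and \eqref{M+} says that also $\eta(1)<\infty$. Two applications of dominated convergence show that
\begin{equation}\label{dom}
\eta(g1_{B_k})\to0\quad\text{if $\eta(g)<\infty$ and the sets $B_k$ decrease to a $\P$-null set.}
\end{equation}
Let $\zeta_L$ be the exit time of $Z$ from $Q_L$.

\begin{prop}\label{macro}
There is a constant $C_*<\infty$ such that for every $g$ with $\eta(g)<\infty$, $\P$-a.s.,
\[
\limsup_{L\to\infty}\frac1{L^2}\max_{z\in Q_L}E_{z,\omega}\sum_{n<\zeta_L}g(\bo_n)\le C_*\eta(g).
\]
\end{prop}
\begin{proof}
Use Theorem~\ref{occ} with $D=Q_L$ and $f(w)=\hat g(\theta_w\omega)$. Since $\zeta_L\le\sigma_\kappa$, the strong Markov property bounds the expectation by $\sum_D\rho f$. By (E1),
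\[
\limsup_{L\to\infty} L^{-\frac{d+2}{d+1}}\|f\|_{Q_L}\le C\eta(g).
\]
Under \eqref{M}, the same bound holds for $\|s\|_{Q_L}$ with $\eta(b)$ on the right, and the last expression in \eqref{krylov} gives the claim. In the other case of \eqref{standing} we have $\Gamma\le CL^2$, and we use the middle expression in \eqref{krylov}.
\end{proof}

\begin{lemma}\label{null}
For integers $K\ge2$ and $T\ge1$, write $\zeta:=\zeta_L$ with $L=\lceil K\sqrt T\rceil$. Then $\P$-a.s.
\begin{equation}\label{confine}
\lim_{K\to\infty}\limsup_{T\to\infty}P_\omega(\zeta\le T)=0.
\end{equation}
If there is no invariant measure and $\eta(g)<\infty$, then $\P$-a.s., for every $K$,
\begin{equation}\label{vanish}
\lim_{T\to\infty}\frac1TE_\omega\sum_{n<T\wedge\zeta}g(\bo_n)=0.
\end{equation}
\end{lemma}
\begin{proof}
On $\{\zeta\le T\}$ we have $|X_{T\wedge\zeta}|>L$. Hence, for every $M$,
\[
P_\omega(\zeta\le T)\le\frac1{L^2}E_\omega\sum_{n<T\wedge\zeta}b(\bo_n)
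\le\frac M{K^2}+\frac1{L^2}E_\omega\sum_{n<\zeta}(b1_{b>M})(\bo_n).
\]
The upper limit of the last term is at most $C_*\eta(b1_{b>M})$. In both cases of \eqref{standing} this tends to $0$ as $M\to\infty$, which proves \eqref{confine}.

For \eqref{vanish}, take $h$ from (E3) and write $g\le kh+g1_{g>kh}$. By \eqref{wander} and Proposition~\ref{macro}, the upper limit in \eqref{vanish} is at most $C_*K^2\eta(g1_{g>kh})$. Let $k\to\infty$ and use \eqref{dom}.
\end{proof}

\begin{prop}\label{dich}
Under \eqref{M+} there is an invariant measure. If \eqref{M} holds and there is no invariant measure, then the QCLT holds with $A=0$.
\end{prop}
\begin{proof}
Suppose that there is no invariant measure. Under \eqref{M+} we may take $g=1$ in \eqref{vanish}. This gives $P_\omega(\zeta>T)\to0$ for every $K$, which contradicts \eqref{confine}.

Under \eqref{M} we take $g=b$. Doob's inequality yields $E_\omega\max_{n\le T\wedge\zeta}|X_n|^2=o(T)$. By \eqref{confine}, $\max_{n\le T}|X_n|/\sqrt T\to0$ in $P_\omega$-probability.
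\end{proof}

\begin{proof}[Proof of Theorem~\ref{ergodic}]
Suppose that an invariant measure $\nu$ exists, and let $S$ be absorbing with $\nu(S)>0$. By ellipticity, $S\subset\theta_{1,e}^{-1}S$ up to a null set for each $e\in U$. The two sets have the same probability, so ergodicity gives $\P(S)=1$. Thus Theorem~\ref{kozlov} applies. Since $a$ is a.s.\ positive definite, $\P$ is regular provided that $\int b\,d\nu<\infty$.

This integral is finite if $U$ is finite. It is also finite under \eqref{M}. To see this, fix a typical $\omega$, and use \eqref{confine} to choose $K$ with $\liminf_TP_\omega(\zeta>T)\ge1/2$. By \eqref{lln} and Proposition~\ref{macro},
\[
\frac12\int b\,d\nu\le\limsup_{T\to\infty}\frac1TE_\omega\sum_{n<\zeta}b(\bo_n)\le C_*K^2\eta(b)<\infty.
\]
Parts (i) and (ii) now follow from Proposition~\ref{dich}.

For (iii), let $U$ be finite. If $\nu$ exists, then $\P$ is regular and, by \eqref{lln}, the averages in \eqref{iff} tend to $\int\det a\,d\nu>0$. If there is no invariant measure, take $\tau\equiv1$ and $g=\det a$. This function is bounded, and $\eta(g)<\infty$ by \eqref{compare}. By \eqref{vanish} and \eqref{confine}, the averages in \eqref{iff} tend to $0$ a.s.
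\end{proof}

\section{Proof of the occupation estimate (Theorem~\ref{occ})}\label{sec-occ}
For a probability measure $\mu$ on $\Z^d$ with finite second moment, let
\[
\Phi(\mu):=\sup E[W\cdot Y],
\]
where the supremum is over all couplings of $W\sim\mu$ with a uniform point $Y$ of $[-\frac12,\frac12]^d$. Then $\Phi(\delta_0)=0$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Phi(\mu)\le\Big(\frac d{12}\sum_x\mu(x)|x|^2\Big)^{1/2}.
\end{equation}
Maximal covariance functionals of this kind are familiar in martingale optimal transport \cite{BBHK}, and Serre \cite{S} has used transport to prove determinant estimates for positive tensors. We bound from below the increase of $\Phi$ in one martingale step.

\medskip\noindent\emph{Step 1.} Let $q$ be a centered law with $v(q)>0$, and let $\lambda$ be a law on the cube with density at most $1/m$. We claim that some coupling of $\xi\sim q$ and $Y\sim\lambda$ satisfies
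\begin{equation}\label{gain}
E[\xi\cdot Y]\ge\tfrac18\big(m\,v(q)\big)^{1/d}.
\end{equation}
Take independent $\xi,\xi'\sim q$ and $Y_1,Y_2\sim\lambda$, and put $\Delta:=(\xi-\xi')\cdot(Y_1-Y_2)$. Set $Y:=Y_1$ if $\Delta\ge0$, and $Y:=Y_2$ otherwise. Since $\xi-\xi'$ has a symmetric law, $P(\Delta<0|Y_1,Y_2)$ is a symmetric function of $(Y_1,Y_2)$. Hence $E[g(Y_2)-g(Y_1);\Delta<0]=0$ for bounded $g$, so that $Y\sim\lambda$.

Exchanging $(\xi,Y_1)$ with $(\xi',Y_2)$ leaves $\Delta$ unchanged. Since $E[\xi\cdot Y_1]=0$,
\[
E[\xi\cdot Y]=E[\xi\cdot(Y_2-Y_1);\Delta<0]=E[\xi'\cdot(Y_1-Y_2);\Delta<0].
\]
We average these two expressions and then apply Jensen's inequality in $\xi'$, to get
\[
E[\xi\cdot Y]=\tfrac12E[-\Delta;\Delta<0]=\tfrac14E|\Delta|\ge\tfrac14E\|Y_1-Y_2\|_q .
\]
Let $t_0:=(m\,v(q))^{1/d}$. The bound on the density gives $P(\|Y_1-Y_2\|_q\le t)\le(t/t_0)^d$. Therefore $E\|Y_1-Y_2\|_q\ge t_0/2$, and \eqref{gain} follows.

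\medskip\noindent\emph{Step 2.} Let $0\le m(x)\le\mu(x)$, with $m$ finitely supported, and let $q_x$ be centered laws with finite second moment and $v(q_x)>0$. Define
\begin{equation}\label{spread}
\mu':=\mu+\sum_xm(x)\big(q_x(\cdot-x)-\delta_x\big).
\end{equation}
We show that
\begin{equation}\label{increase}
\Phi(\mu')\ge\Phi(\mu)+\frac18\sum_xm(x)^{1+1/d}v(q_x)^{1/d}.
\end{equation}
Any coupling of $\mu$ with the uniform law can be written as $\sum_x\mu(x)\,\delta_x\otimes\lambda_x$. If $m(x)>0$, then $\lambda_x$ has density at most $1/\mu(x)\le1/m(x)$. Let $(\xi_x,Y_x)$ be the coupling of $q_x$ and $\lambda_x$ from Step 1. The measure
\[
\sum_x\big(\mu(x)-m(x)\big)\,\delta_x\otimes\lambda_x+\sum_xm(x)\,\mathrm{Law}(x+\xi_x,Y_x)
\]
couples $\mu'$ with the uniform law. Compared with the original coupling, $E[W\cdot Y]$ has increased by $\sum_xm(x)E[\xi_x\cdot Y_x]$. Now \eqref{gain} gives \eqref{increase}.

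\medskip\noindent\emph{Step 3.} By shifting $\omega$ we may assume that $z=(0,0)$. Let
\[
k(n):=\kappa\wedge\min\{k:\sigma_k\ge n\},\qquad W_n:=X_{\sigma_{k(n)}},
\]
and let $\mu_n$ be the law of $W_n$. In words, $W$ performs the whole displacement of each block $[\sigma_k,\sigma_{k+1}]$ at its first step, and then waits.

Let $F_{n,x}$ be the event that $Z_{\sigma_k}=(n,x)$ for some $k<\kappa$. It is determined by $X_0,\dots,X_n$ and has probability $\rho(n,x)$. On $F_{n,x}$ we have $W_n=x$, and given $F_{n,x}$ the increment $W_{n+1}-W_n$ has law $q_{\theta_{n,x}\omega}$. Outside $\bigcup_xF_{n,x}$ we have $k(n+1)=k(n)$, so $W_{n+1}=W_n$. Hence $\mu_{n+1}$ is obtained from $\mu_n$ by \eqref{spread}, with $m(x)=\rho(n,x)$ and $q_x=q_{\theta_{n,x}\omega}$.

In this step the second moment grows by $\sum_x\rho(n,x)s(n,x)$. Since $\mu_0=\delta_0$ and $D$ is finite, the second moment of $\mu_n$ equals $\Gamma$ for large $n$. Summing \eqref{increase} over $n$ and using \eqref{CS} proves \eqref{key}.

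By H\"older's inequality,
\[
\sum_D\rho f\le\Big(\sum_D\rho^{1+1/d}v^{1/d}\Big)^{\frac d{d+1}}\|f\|_D\le C\,\Gamma^{\frac d{2d+2}}\|f\|_D .
\]
The choice $f=s$ gives $\Gamma^{\frac{d+2}{2d+2}}\le C\|s\|_D$, since $\Gamma<\infty$. This yields the second inequality in \eqref{krylov}.\qed

\section{Proof of the QCLT for independent sites (Theorem~\ref{indep})}\label{sec-indep}
Let $U_0:=\{e\in U\setminus\{0\}:\E\,\omega_0(0,e)>0\}$. If $U_0$ is empty, the walk does not move. Otherwise it lives on the group generated by $U_0$, which is linearly isomorphic to some $\Z^{d'}$, and the environment restricted to that group has independent sites. We may therefore assume that $U_0$ spans $\R^d$, which means that $\E a$ is non-degenerate. Put $r:=\max_{e\in U}|e|$. Independence makes $\P$ ergodic under the group of all shifts.

We use independence in the following form.
\begin{itemize}
\item[(F)] Let $x_0,\dots,x_n$ be a path, and let $\Lambda\subset\Z^d$ contain $x_0,\dots,x_{n-1}$. Condition $\bP$ on $(X_0,\dots,X_n)=(x_0,\dots,x_n)$ and on the lines in $\Lambda$. Then the lines outside $\Lambda$, shifted in time by $n$, have their original joint law.
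\end{itemize}
This holds because the quenched probability of the path depends only on the lines in $\Lambda$, and the lines are stationary.

Suppose that $\bP(t_1=\infty)>0$. By (F), at each newly visited site the walk stays forever with this same conditional probability. So its range is a.s.\ finite, and the QCLT holds with $A=0$.

From now on $\bP(t_1=\infty)=0$. By stationarity, a.s.\ the walk then jumps infinitely often from every starting point. Let $t_k$ be the time of its $k$-th jump. The proof of \eqref{tail} below follows \cite[Section 2]{BD}.

\begin{lemma}\label{verify}
Condition \eqref{M} holds. If $\bE[t_1^p]<\infty$ for some $p>d+1$, so does \eqref{M+}. Moreover,
\begin{equation}\label{osc}
\limsup_nX_n\cdot e_1=+\infty,\qquad\liminf_nX_n\cdot e_1=-\infty\qquad\bP\text{-a.s.}
\end{equation}
\end{lemma}
\begin{proof}
Under the quenched law, $Y_k:=X_{t_k}$ (with $Y_0:=X_0$) is a martingale whose increments have length in $[1,r]$. Thus $|Y_k|^2-k$ is a submartingale. For an integer $\ell\ge1$, the number of jumps needed to leave the ball $\{|x|\le\ell r\}$ therefore has mean at most $4\ell^2r^2$, from any starting point. By the Markov property, it exceeds $k$ with probability at most $2e^{-ck/\ell^2}$.

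To leave this ball from the origin, the walk must visit and leave at least $\ell$ distinct sites. By (F), the step that follows the first arrival at a site equals $e$ with conditional probability $\E\,\omega_0(0,e)$. Let $F_k$ be the event that every $e\in U_0$ occurs among the first $k$ jumps. With $\ell=\lceil k^{1/3}\rceil$ we get
\begin{equation}\label{tail}
\bP(F_k^c)\le2e^{-ck/\ell^2}+Ce^{-c\ell}\le Ce^{-c'k^{1/3}}.
\end{equation}
The same argument shows that every $e\in U_0$ is used infinitely often. So the martingale $X_n\cdot e_1$ does not converge. Its increments are bounded, and \eqref{osc} follows.

Let $N(\omega):=\min\{k:P_\omega(F_k)\ge1/2\}$ and $\tau:=t_N$. Then $\P(N>k)\le2\bP(F_k^c)$ and $s_\tau\le r^2N$. For a unit vector $y$,
\[
rN\,E_\omega|y\cdot Y_N|\ge E_\omega(y\cdot Y_N)^2
=E_\omega\sum_{k=1}^N\big(y\cdot(Y_k-Y_{k-1})\big)^2
\ge\frac12\sum_{e\in U_0}(y\cdot e)^2\ge c .
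\]
Hence $v_\tau\ge cN^{-d}$ and $s_\tau^{d+1}/v_\tau\le CN^{2d+1}$, which is integrable by \eqref{tail}.

If $t_k>km$, then for some $0\le i<k$ and $|x|\le rk$ the walk stays at $x$ throughout $[im,(i+1)m]$. By stationarity,
\[
\bP(t_k>km)\le Ck^{d+1}\bP(t_1>m),\qquad\text{so that}\qquad\bE[t_k^p]\le Ck^{d+1+p}\,\bE[t_1^p].
\]
If $p>d+1$ and $\bE[t_1^p]<\infty$, then H\"older's inequality and \eqref{tail} give
\[
\E\big[(E_\omega\tau)^{d+1}/v_\tau\big]
\le C\sum_kk^d\,\bE[t_k^p]^{\frac{d+1}p}\,\P(N=k)^{1-\frac{d+1}p}<\infty.\qedhere
\]
\end{proof}

Fix the rule $\tau$ of this lemma. By Proposition~\ref{dich}, Theorem~\ref{indep} reduces to the following statement.

\begin{prop}
If an invariant measure $\nu$ exists, then $\P$ is regular.
\end{prop}
\begin{proof}
Let $S$ be absorbing with $\nu(S)>0$. By Theorem~\ref{kozlov}, it suffices to show that $\int a\,d\nu$ is non-degenerate and that $S$ is visited $\bP$-a.s.

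Let $H:=\{(n,x):x\cdot e_1\ge0\}$, and let $\mathcal H$ be the $\sigma$-field of the lines with $x\cdot e_1\ge0$. A space-time path is \emph{open} if each of its steps has positive probability in $\omega$. The main task is to find an event $\mathcal E$ such that
\begin{equation}\label{certificate}
\mathcal E\in\mathcal H,\qquad\P(\mathcal E)>0,\qquad\P(\mathcal E\setminus S)=0.
\end{equation}
We obtain it from open paths in $H$ that come from arbitrarily remote points of $S$ and all end in one finite set.

\medskip\noindent\emph{Step 1. Non-degeneracy.}
Let $A(\omega):=E_\nu[a|\mathcal I](\omega)$, and let $\Pi(\omega)$ be the orthogonal projection onto its kernel. Since $\Pi$ is $\mathcal I$-measurable, $\Pi(\bo_n)=\Pi(\omega)$ a.s.\ under $\nu\otimes P_\omega$. Thus, for each $n$,
\[
\int E_\omega|\Pi(\omega)(X_{n+1}-X_n)|^2\,d\nu=\int\tr(\Pi a)\,d\nu=\int\tr(\Pi A)\,d\nu=0 .
\]
So $\Pi(\omega)X_\tau=0$ a.s., and $v_\tau>0$ forces $\Pi=0$ $\nu$-a.s. In particular $\int a\,d\nu=\int A\,d\nu$ is non-degenerate.

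For $\delta>0$, consider the set of $\omega\in S$ for which $T^{-1}\sum_{n<T}a(\bo_n)$ converges $P_\omega$-a.s.\ to a matrix $A(\omega)\ge\delta I$ that depends only on $\omega$. This set is absorbing. By (E2), it has positive $\nu$-measure when $\delta$ is small. We fix such a $\delta$ and replace $S$ by this subset. Then $\P(S)>0$, and (E4) applies to every $\omega\in S$.

\medskip\noindent\emph{Step 2. Good points.}
Define the cylinders
\[
D_L:=\{(n,x):-2L^2\le n\le-L^2,\ |x-2Le_1|_\infty\le L\}.
\]
For $z\in D_{2L}$, let $\chi_z$ be the first $n$ with $z+Z_n\notin Q_{7L}\cap H$, and set
\[
\psi_L(\omega):=\min_{z\in D_{2L}}\frac1{L^2}E_\omega\sum_{n<\chi_z}b(\bo_n)1_{\{z+Z_n\in D_L\}}.
\]
We claim that there is $c_0>0$ such that
\begin{equation}\label{psi}
\liminf_{L\to\infty}\psi_L(\omega)\ge2c_0\qquad\text{for all }\omega\in S.
\end{equation}
Let $B$ be a Brownian motion with covariance $A$, where $\delta I\le A\le r^2I$. Start it at a time $t_0\in[-8,-4]$ from a point $y_0$ with $|y_0-4e_1|_\infty\le2$. Consider the event
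\[
B_t\in(0,7)\times(-7,7)^{d-1}\ \text{ for }t\in[t_0,0],\qquad|B_t-2e_1|_\infty<1\ \text{ for }t\in[-3,0].
\]
Its probability is positive and lower semicontinuous in $(A,t_0,y_0)$. By compactness it is at least some $c_1>0$.

Now fix $\omega\in S$ and points $z_L=(n_L,x_L)\in D_{2L}$, and consider a subsequence along which $(n_L/L^2,x_L/L)$ converges. By (E4), with probability at least $c_1-o(1)$ the chain $z_L+Z_n$ stays in $Q_{7L}\cap H$ until its time coordinate is $-L^2$, and lies in $D_L$ whenever its time coordinate is in $[-2L^2,-L^2]$. By Step 1, the sum of $b(\bo_n)$ over the latter steps is $(\tr A(\omega)+o(1))L^2$, $P_\omega$-a.s. This proves \eqref{psi} with $2c_0=c_1\delta$.

Let $G_m:=\{\omega\in S:\psi_L(\omega)\ge c_0\text{ for all }L\ge m\}$. By \eqref{psi}, $S\setminus G_m$ decreases to the empty set. Using \eqref{dom}, fix $m$ so large that $G:=G_m$ satisfies
\[
\P(G)>0,\qquad49\,C_*\,\eta(b1_{S\setminus G})<c_0 .
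\]
Call a space-time point $z$ \emph{good} if $\theta_z\omega\in G$.

\medskip\noindent\emph{Step 3. Descent through the scales.}
By Proposition~\ref{macro}, a.s.\ there is $L_0=L_0(\omega)\ge m$ such that, for $L\ge L_0$,
\begin{equation}\label{bad}
\max_{z\in Q_{7L}}E_{z,\omega}\sum_{n<\zeta_{7L}}(b1_{S\setminus G})(\bo_n)<c_0L^2 .
\end{equation}
Start the walk from a good point of $D_{2L}$. The expected sum of $b(\bo_n)$ over its visits to $D_L$, before it leaves $Q_{7L}\cap H$, is at least $c_0L^2$. The environmental process stays in $S$, and by \eqref{bad} the visits to $S\setminus G$ cannot account for the whole sum. Hence, for all $L\ge L_0$,
\begin{equation}\label{descent}
\text{from each good point of $D_{2L}$, an open path in $H$ leads to a good point of $D_L$.}
\end{equation}

\medskip\noindent\emph{Step 4. Proof of \eqref{certificate}.}
Let $\pi_z:=\P(\theta_z\omega\in S\,|\,\mathcal H)$. For $(n,x)\in H$, the event $\{\omega_n(x,e)>0\}$ belongs to $\mathcal H$. Since $S$ is absorbing, $\pi_{(n+1,x+e)}\ge\pi_{(n,x)}$ a.s.\ on this event. So a.s.\ $\pi$ is non-decreasing along every open path that starts in $H$, up to and including its first point outside $H$.

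Let $z_k:=(-4^k,2^{k+1}e_1)\in D_{2^k}$ and $\varepsilon_k:=\E|\pi_{z_k}-1_S(\theta_{z_k}\omega)|$. By stationarity, $\varepsilon_k$ is the $L^1$ distance between $1_S$ and its conditional expectation given the lines with $x\cdot e_1\ge-2^{k+1}$. Hence $\varepsilon_k\to0$. The event
\[
\{z_k\text{ is good and }\pi_{z_k}\ge1-\sqrt{\varepsilon_k}\}
\]
has probability at least $\P(G)-\sqrt{\varepsilon_k}$. With probability at least $\P(G)$, it therefore occurs for infinitely many $k$.

Suppose that this happens, and fix $j$ with $2^j\ge L_0$. By \eqref{descent}, an open path in $H$ leads from each good $z_k$ with $k>j$ to $D_{2^j}$. Thus $\max_{D_{2^j}}\pi\ge1-\sqrt{\varepsilon_k}$ for infinitely many $k$. Since $D_{2^j}$ is \emph{finite}, it contains a point where $\pi=1$. By \eqref{osc} and stationarity, some open path from that point leaves $H$. So $\pi_w=1$ for some $w\notin H$.

There are countably many space-time points. Hence $\P(\pi_w=1)>0$ for some deterministic $w=(n,x)$ with $x\cdot e_1<0$. Set
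\[
\mathcal E:=\{\omega:\pi_w(\theta_{-w}\omega)=1\}.
\]
This event has positive probability, and it depends only on the lines $y$ with $y\cdot e_1\ge-x\cdot e_1>0$. On $\{\pi_w=1\}$ we have $\theta_w\omega\in S$ a.s., so $\P(\mathcal E\setminus S)=0$.

\medskip\noindent\emph{Step 5. The set $S$ is visited.}
Let $T_k:=\min\{n:X_n\cdot e_1\ge k\}$, which is finite by \eqref{osc}. Let $\mathcal G_k$ be generated by $(X_n)_{n\le T_k}$ and the lines with $x\cdot e_1<k$. By \eqref{certificate} and (F),
\[
\bP(\bo_n\in S\text{ for some }n\,|\,\mathcal G_k)\ge\bP(\bo_{T_k}\in\mathcal E\,|\,\mathcal G_k)=\P(\mathcal E)>0 .
\]
The $\sigma$-fields $\mathcal G_k$ increase, and together they generate the environment and the walk. By L\'evy's zero-one law, the left side tends a.s.\ to the indicator of the event that $S$ is visited. This indicator is therefore a.s.\ equal to $1$.
\end{proof}

\section{An example where the QCLT fails under weaker moments (Theorem~\ref{sharp})}\label{sec-example}
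The environment will be static. Let $\xi_j(k)$, $j\ge1$, $k\in\Z$, be independent Bernoulli variables with mean $j!/M_j$, where $M_j\ge2^jj!$ is chosen below. Define
\[
u_i(k):=1+\sum_{j\equiv i\ (\mathrm{mod}\ d)}M_j\xi_j(k),\qquad
\omega_n(x,\pm e_i):=\frac{u_i(x_i)^{-1}}{2\sum_{i'=1}^du_{i'}(x_{i'})^{-1}} .
\]
The sums defining $u_i$ are a.s.\ finite, so the environment is balanced and elliptic. It is ergodic under $\{\theta_{1,e}:e\in U\}$, because time shifts act trivially and the spatial shift by $(1,\dots,1)$ is induced by a Bernoulli shift of the $\xi$'s. Since $u_i\ge1$,
\[
1/\det a\le V:=d^d\prod_{i=1}^du_i(0).
\]

A superscript $(l)$ will mean that only the terms with $j\le l$ are kept. Put
\[
m_i^{(l)}:=\E\,u_i^{(l)}(0)=1+\sum_{j\le l,\ j\equiv i}j!\le3\,l!,\qquad
\lambda_l:=\frac{1/m_1^{(l)}}{\sum_i1/m_i^{(l)}}.
\]
These numbers do not depend on the $M_j$. For large $l$, each $m_i^{(l)}$ is comparable to the last term in its sum. Hence $\lambda_l\to0$ along $l\equiv1$, and $\lambda_l\to1$ along $l\equiv0\pmod d$.

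The walk in $\omega^{(l)}$ is the jump chain of $d$ independent continuous-time walks on $\Z$. The $i$-th of them follows a simple random walk $(S_n)$, and waits at $k$ for an exponential time with mean $u_i^{(l)}(k)$. Under the joint law, the time of its $n$-th jump has mean $nm_i^{(l)}$ and variance at most
\[
C_l\sum_{n',n''<n}P(S_{n'}=S_{n''})=O(n^{3/2}).
\]
So by time $t$ it makes $t/m_i^{(l)}+o(t)$ jumps, in probability. Now $\bE^{(l)}(X_n\cdot e_1)^2$ is the expected number of steps $\pm e_1$ among the first $n$. Therefore
\[
\frac1n\bE^{(l)}(X_n\cdot e_1)^2\longrightarrow\lambda_l\qquad(n\to\infty).
\]

Put $n_0:=1$. Given $M_1,\dots,M_{l-1}$ and $n_{l-1}$, choose first $M_l$ and then $n_l>n_{l-1}$ such that
\[
\frac{l!}{M_l}\le\frac{2^{-l}}{n_{l-1}},\qquad
\sup_{t\ge M_l}\frac{\phi(t)}t\le\frac{2^{-l}}{(3d\,l!)^d},\qquad
\Big|\frac1{n_l}\bE^{(l)}(X_{n_l}\cdot e_1)^2-\lambda_l\Big|\le\frac1l .
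\]
If $l$ is the largest index with $\xi_l(0)=1$, then $V=V^{(l)}\ge M_l$. Since $\E V^{(l)}\le(3d\,l!)^d$, the second condition gives
\[
\E[\phi(1/\det a)]\le\E[\phi(V)]\le\phi(d^d)+\sum_l2^{-l}<\infty .
\]
By the first condition, $\omega$ and $\omega^{(l)}$ agree on $[-n_l,n_l]^d$, except with probability at most $3\cdot2^{-l}$. So the $[0,1]$-valued random variables $E_\omega(X_{n_l}\cdot e_1)^2/n_l$ have mean $\lambda_l+o(1)$. They tend in $\P$-probability to $0$ along $l\equiv1$, and to $1$ along $l\equiv0$. Passing to a.s.\ convergent subsequences, we find that $\P$-a.s.
\[
\liminf_{n\to\infty}\frac1nE_\omega(X_n\cdot e_1)^2=0,\qquad
\limsup_{n\to\infty}\frac1nE_\omega(X_n\cdot e_1)^2=1 .
\]
By Azuma's inequality, the variables $(X_n\cdot e_1)^2/n$ are uniformly integrable under $P_\omega$. Convergence in law of $X_n/\sqrt n$ would thus force their means to converge. This proves Theorem~\ref{sharp}.\qed

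\end{document}
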